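# Necessary and sufficient conditions for the convergence of pruning processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löhr, Voisin and Winter proved that pruning processes converge in Skorokhod space when the initial bi-measure ℝ-trees converge in the leaf-sampling weak vague (LWV) topology. We strengthen their conclusion to locally uniform convergence under a coupling. For the process of pruned measured trees, we replace their hypothesis by a strictly weaker one, prove that it is also necessary, and identify all possible limits. We determine exactly the limit trees for which LWV convergence is itself necessary. The main step is a reconstruction theorem. As a special case, a rooted measured ℝ-tree is determined by the law of one real-valued process, the mass of its root component under pruning by length.

## 1. Introduction

### 1.1 Setting

Let $\mathbb H$ be the space of rooted ℝ-trees $(T,r,\rho,\mu)$ with a finite measure, equipped with the Gromov-weak topology. Following [LVW], a *bi-measure tree* $\mathbf x=(T,r,\rho,\mu,\nu)$ also carries a σ-finite measure $\nu$ with $\nu([\rho,u])<\infty$ for $\mu$-a.e. $u$. This measure is carried by the *skeleton*, which consists of the arcs $[\rho,u[$, $u\in\operatorname{supp}\mu$, and the atoms of $\mu$.

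For $u\in T^n$, let $\xi(u)$ be the subtree spanned by $\rho,u_1,\dots,u_n$, pointed at the $u_i$ and equipped with the restriction of $\nu$. LWV convergence $\mathbf x_N\to\mathbf x$ means that $\xi_*\mu_N^{\otimes n}\to\xi_*\mu^{\otimes n}$ weakly for every $n$, with respect to the pointed Gromov-weak topology [LVW, Proposition 2.17].

Let cuts fall according to a Poisson process of intensity $dt\otimes\nu$. Let $\tau(u)$ be the time of the first cut on $[\rho,u]$, and put $\mu_t=1_{\{\tau>t\}}\mu$. We consider three processes:

- $X_t$, the pruned bi-measure tree;
- $Y_t=(T,r,\rho,\mu_t)\in\mathbb H$, the pruned measured tree;
- $M_t=\mu_t(T)$, the remaining mass.

Convergence in law of processes refers to the Skorokhod $J_1$ topology. Initial trees are deterministic except in Section 7.

### 1.2 Previous results

The best general result I know of is the main theorem of [LVW].

> **[LVW, Theorem 3.6].** If $\mathbf x_N\to\mathbf x$ in the LWV topology, then $X^N\to X$ in law. Hence also $Y^N\to Y$ in law.

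Berzunza Ojeda and Winter [BW] verified its hypothesis for edge, vertex and mixed pruning of stable Galton–Watson trees. He and Winkel [HW] proved invariance principles for pruned Galton–Watson trees in the Gromov–Hausdorff topology. Berzunza Ojeda, Holmgren and Janson [BHJ] gave a tightness criterion for the ranked masses of a fragmentation.

In the converse direction, [BHT] proves an equivalence between Gromov-weak convergence of plane trees and convergence of associated lamination-valued processes. Those processes record the planar position of every cut. Evans and Lanoue [EL] asked whether a finite edge-weighted tree is determined by the joint law of the lengths of successive sampled subtrees, and proved this for several classes of trees. See [Lin] for recent progress.

### 1.3 New results

Let $u\wedge v$ denote the most recent common ancestor. For $u\in T^n$ define matrices
$$P_{ij}=r(\rho,u_i\wedge u_j),\qquad G_{ij}=\nu([\rho,u_i\wedge u_j]),\qquad 1\le i,j\le n.$$
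Let $\sigma_n(\mathbf x)$ be the image of $\mu^{\otimes n}$ under $u\mapsto(P,G)$.

In Section 2 we extend $\sigma_n$ and $Y$ to a larger space $\mathbb K$ of *kernel trees*. In a kernel tree, mass may erode continuously, and cuts may separate points at distance zero.

**Theorem A.** *For a sequence $\mathbf x_N$ of bi-measure trees, or of kernel trees, the following are equivalent.*

*(a) $Y^N_0$ converges in $\mathbb H$, and $\sigma_n(\mathbf x_N)$ converges weakly for every $n$.*

*(b) The $Y^N$ can be coupled with a càdlàg process $Y$ so that $\sup_{t\le t_0}d(Y^N_t,Y_t)\to0$ in probability, for every $t_0$ and every metric $d$ inducing the topology.*

*(c) $Y^N$ converges in law.*

*(d) For some $\varepsilon>0$ and some dense $D\subset[0,\varepsilon]$ containing $0$, the finite-dimensional distributions of $(Y^N_t)_{t\in D}$ converge, and the total mass of the limit is continuous in probability at $0$.*

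*The limit is then the pruning process of a unique $B\in\mathbb K$, and $\sigma_n(B)=\lim_N\sigma_n(\mathbf x_N)$. Every $B\in\mathbb K$ arises from a sequence of finite bi-measure trees.*

Thus $B\mapsto\operatorname{Law}(Y^B)$ is a homeomorphism from $\mathbb K$ onto the closure of the set of laws of the processes $Y^{\mathbf x}$.

**Theorem B.** *The mass processes $M^N$ converge in law if and only if the $G$-marginal of $\sigma_n(\mathbf x_N)$ converges weakly for every $n$.*

*For rooted probability-measure ℝ-trees pruned by their length measures, the following are equivalent:*

1. *$(T_N,\mu_N)\to(T,\mu)$ Gromov-weakly;*
2. *$M^N\to M$ in law;*
3. *$(L^N_1,\dots,L^N_n)\to(L_1,\dots,L_n)$ in law for every $n$, where $L_k$ is the length of the subtree spanned by the root and the first $k$ points of an i.i.d. sample.*

In particular, the law of $(L_k)_{k\ge1}$ determines $(T,\mu)$. This answers the rooted analogue of the question of [EL] for all measured ℝ-trees. It does not settle their unrooted question.

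Write $T_w=\{v:w\in[\rho,v]\}$.

**Theorem C.** *(i) If $\mathbf x_N\to\mathbf x$ in the LWV topology, then $\sigma_n(\mathbf x_N)\to\sigma_n(\mathbf x)$ for all $n$. Moreover, there is a coupling with $\sup_{t\le t_0}d(X^N_t,X_t)\to0$ in probability, for every $t_0$ and every metric $d$ inducing the LWV topology.*

*(ii) Fix $\mathbf x$. The implication "$Y^N\to Y^{\mathbf x}$ in law $\Rightarrow$ $\mathbf x_N\to\mathbf x$ in the LWV topology" holds for all sequences if and only if*
$$\nu([w,w'])=0\quad\text{whenever } w\in[\rho,w'[\ \text{ and }\ \mu(T_w)=\mu(T_{w'}).\tag{$*$}$$

Part (i) contains [LVW, Theorem 3.6]. Condition $(*)$ holds for every $\nu$ if $\mu$ has full support and every nondegenerate arc contains a branch point, as in the Brownian and stable trees.

Condition (a) is strictly weaker than LWV convergence. Take a star with $N$ edges of length $1/N$, and give each leaf $\mu$-mass $1/N$ and $\nu$-mass $1$. Then (a) holds, and the limit of $Y^N_t$ is a point of mass $e^{-t}$. No bi-measure tree has this pruning process.

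The main difficulty is necessity. The process $Y$ shows only isometry classes, so points and branches cannot be followed through time. Section 4 overcomes this.

**Sources of ideas.** Marks like our erosion rate appear in the tree limits of Gufler [Gu] and Elek and Tardos [ET], and erosion is classical for fragmentations [Be]. Factorising an invariant over the branches at the root is a standard device for finite rooted trees [GM, HT, Bu]. Lemma 6 is an analytic counterpart of that device.

## 2. Kernel trees

We use the convention $\max\emptyset=\sup\emptyset=0$ and discard $\mu$-null sets freely.

**Definition.** A *kernel tree* $B=(S,\mu,p,g,\kappa)$ is a finite measure space with measurable functions $p,g:S^2\to[0,\infty)$ and $\kappa:S\to[0,\infty)$ satisfying two conditions.

- For $k\in\{p,g\}$ and $c\ge0$, we have $\{k>c\}=\bigcup A\times A$, where $A$ runs over countably many disjoint sets of positive measure. These sets are the *$(k,c)$-blocks*.
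- Any two blocks, of either kernel and any levels, are nested or disjoint.

Put $m=\mu(S)$. For $x\in S^n$ set
$$P_{ij}=p(x_i,x_j),\qquad G_{ij}=g(x_i,x_j)+\kappa(x_i)1_{\{i=j\}},$$
and let $\sigma_n(B)$ be the image of $\mu^{\otimes n}$ under $(P,G)$. The space $\mathbb K$ consists of kernel trees modulo equality of all $\sigma_n$. Its topology is weak convergence of all $\sigma_n$.

**Bi-measure trees are kernel trees.** Take $p(u,v)=r(\rho,u\wedge v)$, $g(u,v)=\nu([\rho,u\wedge v])$ and $\kappa=0$. Keep only the points $u\in\operatorname{supp}\mu$ with $g(u,u)<\infty$, and discard the atoms of $\nu$ that are not atoms of $\mu$.

If $k(u,u)>c$, then either $u$ is an atom of $\mu$, or $\{v:k(u,v)>c\}$ contains a neighbourhood of $u$. So this set has positive measure. It has the form $\{v:u\wedge v\in J\}$ for a terminal segment $J$ of $[\rho,u]$. Two blocks containing $u$ are therefore nested.

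**Pruning a kernel tree.** A *cut* is a pair $(c,A)$ with $A$ a $(g,c)$-block. It *covers* the points of $A$. Give the set of cuts the σ-finite measure $\ell$ which is Lebesgue measure in $c$ and counting measure in $A$. For measurability, choose a sequence $(z_j)$ meeting every $g$-block of rational level, hence every $g$-block, and encode $(c,A)$ by $(c,\min\{j:z_j\in A\})$.

The cuts covering both $x$ and $y$ have measure $g(x,y)$. Let cuts arrive as a Poisson process of intensity $dt\otimes\ell$. Let $\tau(x)$ be the first time $x$ is covered, and put
$$\mu_t=e^{-t\kappa}1_{\{\tau>t\}}\mu .$$

The formulas $r(\rho,x)=p(x,x)$ and $r(x,y)=p(x,x)+p(y,y)-2p(x,y)$ define a 0-hyperbolic pseudometric. It is separable because each level has only countably many blocks. With the measure $\mu_t$ it defines $Y_t\in\mathbb H$, of total mass $M_t$. Since $t\mapsto\mu_t$ is càdlàg in total variation, $Y$ is càdlàg.

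The cuts covering a given point form a chain. Hence, for $t_1\ge\dots\ge t_n\ge0$,
$$\mathbb E[\mu_{t_1}\otimes\dots\otimes\mu_{t_n}]=\exp\Big(-\sum_i t_i\big(G_{ii}-\max_{j<i}G_{ij}\big)\Big)\mu^{\otimes n}.\tag{1}$$
The same formula holds for the original pruning of a bi-measure tree (compare [LVW, Example 4.7]).

The law of $Y$ is determined by the mixed moments of its *polynomials* $\int\varphi(P)\,d\mu_t^{\otimes n}$, with $\varphi$ bounded. By (1), it is therefore determined by the $\sigma_n$. In particular, the two constructions agree in law for bi-measure trees.

By (1), the mixed moments are also continuous in the times and real analytic on $\{t_1>\dots>t_k>0\}$. This proves the following.

**Lemma 1.** *If the processes $Y$ of two kernel trees have the same finite-dimensional distributions on a dense subset of some interval $(0,\varepsilon)$, then they have the same law.*

For a nonempty $I\subset\{1,\dots,n\}$ with least element $i$, define the continuous function
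$$b_I(G)=\big(\min_{j\in I}G_{ij}-\max_{j\notin I}G_{ij}\big)^+.\tag{2}$$
This is the measure of the cuts that cover exactly the sample points indexed by $I$, plus $\kappa(x_i)$ if $I=\{i\}$. Thus $G_{ij}=\sum_{I\ni i,j}b_I(G)$, and likewise for $P$.

**Lemma 2.** *A sequence of kernel trees satisfying (a) converges in $\mathbb K$. Finite bi-measure trees are dense in $\mathbb K$.*

*Proof.* The case of zero limiting mass is trivial, so normalise the masses to $1$.

The limits of the $\sigma_n$ define an exchangeable infinite symmetric array $(P,G)$. Its restrictions to disjoint index sets are independent. It satisfies the closed conditions
$$P_{ij}\ge P_{il}\wedge P_{lj},\qquad G_{ij}\ge G_{il}\wedge G_{lj},\qquad (P_{ij}-P_{il})(G_{ij}-G_{il})\ge0.\tag{3}$$
By the Aldous–Hoover theorem for such dissociated arrays [Ka, Theorem 7.22 and Lemma 7.35], we may write the off-diagonal entries as $f(\upsilon_i,\upsilon_j,\upsilon_{\{i,j\}})$ and the diagonal entries as $(d_p,d_g)(\upsilon_i)$. Here the $\upsilon$'s are independent and uniform on $S=[0,1]$.

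Fix one coordinate of $f$ and a rational $c\ge0$. Let $h(x,y)$ be the probability that this coordinate of $f(x,y,\upsilon)$ exceeds $c$. By (3),
$$h(x,y)h(y,z)h(z,w)(1-h(w,x))=0\quad\text{a.e.}$$
For the symmetric set $R=\{0<h<1\}$ this gives $\iint\big(\int 1_R(x,y)1_R(y,z)\,dy\big)^2dx\,dz=0$. Hence $R$ is null, and $f$ does not depend on its third argument.

Let $\mathcal N(x)=\{y:h(x,y)=1\}$, modulo null sets. By (3), $\mathcal N(x)=\mathcal N(y)$ for a.e. pair with $h(x,y)=1$. So $h$ vanishes a.e. outside the squares $A\times A$, where $A$ is a fibre of $\mathcal N$ of positive measure. On such a square, $h(x,y)$ does not depend on $x$, so by symmetry it is a.e. constant. The fibres on which $h=1$ are the blocks at level $c$.

These blocks are nested or disjoint up to null sets. For two blocks of the same coordinate, this follows from monotonicity in $c$. For blocks $A,A'$ of different coordinates, points in $A\cap A'$, $A\setminus A'$ and $A'\setminus A$ would violate the last condition in (3). Remove a null set to make these countably many relations exact.

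Define $p(x,y)$ and $g(x,y)$ as the supremum of the rational levels at which $x$ and $y$ share a block of the corresponding coordinate. These kernels agree a.e. with $f$, and $p(x,x)\le d_p(x)$ and $g(x,x)\le d_g(x)$ for a.e. $x$. Their blocks are increasing unions of the blocks already constructed, so both axioms hold. Put $\kappa(x)=d_g(x)-g(x,x)$.

Finally, $P$ is the array of an element of $\mathbb H$, so $P_{11}=\sup_{j>1}P_{1j}$ a.s. This supremum equals $p(\upsilon_1,\upsilon_1)$ because blocks have positive measure. The constructed kernel tree therefore has the required $\sigma_n$.

For density, sample $n$ points from a kernel tree. The nonempty traces of blocks on $\{1,\dots,n\}$, together with the singletons, form a nested-or-disjoint family of at most $2n$ sets. Build the corresponding rooted tree, with one edge for each set $I$. Give that edge length $b_I(P)+n^{-2}$ and spread $\nu$-mass $b_I(G)$ uniformly on it. Put mass $m/n$ at each leaf.

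The leaves reproduce $G$ exactly and $P$ up to $2/n$. By the law of large numbers for U-statistics, these trees converge a.s. to the given kernel tree. ∎

## 3. The coupling

**Proposition 3.** *If $B_N\to B$ in $\mathbb K$, then (b) holds with $Y=Y^B$. Moreover, Theorem C(i) holds.*

*Proof.* We treat both statements together. For the first, let $\xi(u)$ denote the matrix $P$ instead of the spanned subtree. We may assume $m>0$.

In both cases the topology of the state space is generated by countably many functions whose values along the process are
$$\Psi_t=\int\varphi(\xi(u))\,\mu_t^{\otimes k}(du),$$
with $\varphi$ continuous and $0\le\varphi\le1$. Fix finitely many of them, and fix $t_0$.

*Step 1: approximation by a sample.* Let $U_i$ be i.i.d. with law $\mu/m$. Give them lifetimes $\tau_i=\tau(U_i)\wedge(e_i/\kappa(U_i))$, where the $e_i$ are independent standard exponentials. Split $\{1,\dots,nk\}$ into $n$ groups $I_l$ of size $k$, and put
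$$\Psi^{(n)}_t=\frac{m^k}{n}\sum_{l=1}^n\varphi(\xi(U_{I_l}))\,1\{\min_{i\in I_l}\tau_i>t\}.$$
Given the cuts, the summands are i.i.d. and $\Psi^{(n)}_t$ has mean $\Psi_t$.

Replacing each weight $\varphi$ by an independent Bernoulli variable with that mean turns the average into an empirical tail function. By the Dvoretzky–Kiefer–Wolfowitz inequality, its expected uniform error is at most $Cn^{-1/2}$, with $C$ universal. Jensen's inequality then gives
$$\mathbb E\sup_{t\ge0}|\Psi^{(n)}_t-\Psi_t|\le Cm^kn^{-1/2}.\tag{4}$$

*Step 2: coupling the samples.* For fixed $n$, the matrix $G$ of the whole sample and the variables $\xi(U_{I_l})$ converge jointly in law. In $\mathbb K$ this is the hypothesis. Under LWV convergence, the subtrees spanned by all sublists of a sample converge jointly [LVW, Proposition 2.17]. The matrix $G$ is a linear function of the $\nu$-masses of the subtrees spanned by one or two points. This also proves $\sigma_n(\mathbf x_N)\to\sigma_n(\mathbf x)$.

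Couple these data so that they converge almost surely. Given the sample, the lifetimes have the law of $(\min_{I\ni i}e_I)_i$, where the $e_I$ are independent exponentials with rates $b_I(G)$.

We can couple $e^N_I$ and $e_I$ so that they are equal or both exceed $t_0$, except with probability at most $t_0|b_I(G^N)-b_I(G)|$. Therefore $\sup_{t\le t_0}|\Psi^{N,(n)}_t-\Psi^{(n)}_t|\to0$ in probability.

*Step 3: coupling the processes.* Draw each Poisson process from its conditional law given its sample data and lifetimes. By (4), for each of the chosen functions,
$$\limsup_N\mathbb E\Big[1\wedge\sup_{t\le t_0}|\Psi^N_t-\Psi_t|\Big]\le 2Cm^kn^{-1/2}.$$
Let $n$, $t_0$ and the number of functions tend to infinity sufficiently slowly with $N$. Glue the resulting couplings along the limit process. This proves the claim for a metric built from the generating functions.

The limit path is càdlàg (for $X$, see [LVW, Lemma 3.1]), so its range on $[0,t_0]$ is relatively compact. Uniform convergence to such a path does not depend on the choice of compatible metric. ∎

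## 4. Reconstruction

Write $B\sim B'$ if $Y^B$ and $Y^{B'}$ have the same law.

**Theorem 4.** *If $B\sim B'$, then $\sigma_n(B)=\sigma_n(B')$ for every $n$.*

We show that equivalence passes to the branches at the root, and then to the subtrees along the heavy path of each branch. These two steps halve the mass, and a contraction argument finishes the proof.

### 4.1 Additive coordinates

Replace $p$ by $p_K=\sum_{j=1}^{K^2}1_{\{p>j/K\}}$. The result is again a kernel tree. Its polynomials are polynomials of the original process with bounded Borel $\varphi$, so equivalence is preserved. Also $p_K/K\to p$ as $K\to\infty$. It therefore suffices to treat trees in which **$p$ takes values in $\{0,\dots,K\}$** for some $K$. We assume this throughout Section 4.

Call a matrix $Q\in\{0,\dots,K\}^{n\times n}$ *connected* if its off-diagonal entries are positive. This includes every matrix with $n=1$. Put
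$$Z_t(Q)=\mu_t^{\otimes n}\{P=Q\},\qquad Q\text{ connected}.$$

These coordinates determine $Y_t$. Indeed, the indices of any sample matrix $Q$ split into clusters according to the relation $Q_{ij}>0$. The product of the coordinates of these clusters equals $\mu_t^{\otimes n}\{P=Q\}$ plus terms with fewer clusters, so we can induct on the number of clusters. Thus $B\sim B'$ if and only if $Z$ and $Z'$ have the same law.

Each coordinate is Lipschitz in total variation on measures dominated by $\mu$. It is also additive over any countable partition of $S$ that splits no $p$-block.

### 4.2 Branches at the root

The *components* of $B$ are the maximal sets among its $(p,0)$-blocks and $(g,0)$-blocks. They are disjoint, and every block lies in one of them. On the remainder $S_0$, both kernels vanish. The components and $S_0$ are themselves kernel trees, and
$$Z=Z^{S_0}+\sum_C Z^C.\tag{5}$$
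The summands are independent, and $Z^{S_0}$ is deterministic.

For a fixed $t>0$, write $w(A)=\int_Ae^{-t\kappa}d\mu$.

**Lemma 5.** *Let $t,\delta>0$, and let $A$ be a $(g,0)$-block in (ii) and (iii). Each of the following events has positive probability:*

*(i) $\mu\{\tau\le t\}<\delta$;*

*(ii) $\mu_t(A)<\delta$;*

*(iii) $s\mapsto\mu_s(A)$ has a jump larger than $w(A)-\delta$ after time $t$.*

*Proof.* Exhaust the cuts by sets $\mathcal C_j$ of finite measure. With positive probability, no cut of $\mathcal C_j$ occurs by time $t$. Conditionally on this event, the expectation of $\mu\{\tau\le t\}$ tends to $0$ as $j\to\infty$, by dominated convergence. This proves (i).

For $x\in A$, the $(g,c)$-blocks containing $x$ increase to $A$ as $c\downarrow0$. So there is a set $\mathcal D$ of cuts, of finite positive measure, each covering all of $A$ except mass less than $\delta/3$. This gives (ii).

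For (iii), choose $t'>t$ with $\int_Ae^{-t'\kappa}d\mu>w(A)-\delta/3$. Require that the first cut of $\mathcal D$ occur in $(t,t']$, and that the other cuts cover mass less than $\delta/3$ by time $t'$. These events are independent and have positive probability. ∎

**Lemma 6.** *If $B\sim B'$, then $S_0\sim S_0'$, and there is a bijection $C\mapsto C'$ between their components with $C\sim C'$.*

*Proof.* Take a maximal matching of equivalent components and delete the matched ones. The remaining trees are still equivalent, because by (5) the finite-dimensional Laplace transforms factorise into positive factors. It is therefore enough to prove:

> If $B\sim B'$ and $B$ has a component, then some component of $B$ is equivalent to some component of $B'$.

*Step 1: observable events in the largest components.* Fix $t>0$. Let $\alpha$ and $\beta$ be the maxima of $w$ over the $(g,0)$-blocks and over the $(p,0)$-blocks, respectively.

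Almost surely, every jump of $M$ is caused by a single cut. By Lemma 5(iii), $\alpha$ is the essential supremum of the largest jump of $M$ after time $t$. By Lemma 5(i), $\beta$ is the essential supremum of the largest mass of a branch of $Y_t$ at its root. So $\alpha$ and $\beta$ are the same for $B$ and $B'$.

Put $\omega=\max(\alpha,\beta)>0$, which is the maximum of $w$ over components. Let $J$ be the finite set of components with $w>\omega/2$. Take $0<\delta<\omega/2$, and also $\delta<\beta-\alpha$ if $\beta>\alpha$. For $C\in J$, define an event $E_C$ and a weight $V_C$ as follows.

- **Case $\alpha\ge\beta$.** Let $E_C$ be the event that $\mu_s(C)$ has a jump larger than $\omega-\delta$ after time $t$. Put $V_C=1_{E_C}$.
- **Case $\beta>\alpha$.** Let $E_C=\{\mu_t(C)>\omega-\delta\}$. Put $V_C=1_{E_C}\exp\langle\eta,Z^C_t\rangle$, where $\eta$ is a finitely supported real vector.

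In either case, $\prod_{C\in J}(1+zV_C)$ is a measurable functional of $Y$, given by the same rule for $B$ and $B'$. In the first case, a component has at most one such jump. The product is then $(1+z)$ raised to the number of such jumps of $M$. In the second case, $\omega-\delta>\alpha$. The components for which $E_C$ occurs are then exactly the branches of $Y_t$ at its root with mass larger than $\omega-\delta$.

By Lemma 5, we can fix $C\in J$ with $\mathbb P(E_C)>0$ for every $\delta$.

*Step 2: comparing polynomial roots.* Let $\theta$ be a finitely supported real vector indexed by pairs $(s,Q)$ with $s\in t(\mathbb Q\cap[0,1])$. By independence in (5),
$$\frac{\mathbb E\big[e^{\langle\theta,Z\rangle}\prod_{F\in J}(1+zV_F)\big]}{\mathbb E\,e^{\langle\theta,Z\rangle}}
=\prod_{F\in J}\big(1+zR_F(\theta,\eta)\big),\qquad
R_F=\frac{\mathbb E[e^{\langle\theta,Z^F\rangle}V_F]}{\mathbb E\,e^{\langle\theta,Z^F\rangle}}.$$
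This polynomial in $z$ is the same for $B'$. Since $R_C>0$, comparing roots gives $\prod_{F'\in J'}(R_C-R_{F'})=0$ for all $(\theta,\eta)$.

Each factor is real analytic on every finite-dimensional coordinate subspace, so one factor vanishes identically on that subspace. Exhaust the parameter space by increasing subspaces. As $J'$ is finite, one $C'\in J'$ satisfies $R_C\equiv R_{C'}$. Again by finiteness, the same $C'$ works along a sequence $\delta\downarrow0$. Along this sequence, $\mathbb P(E_{C'})=\mathbb P(E_C)>0$.

*Step 3: letting $\delta\downarrow0$.* Let $\bar Z^C_s$ denote the coordinates of the deterministic measure $e^{-s\kappa}\mu|_C$. On $E_C$ we have $\mu_t(C)>\omega-\delta\ge w(C)-\delta$, that is,
$$\int_Ce^{-t\kappa}1_{\{\tau\le t\}}\,d\mu<\delta .$$
Since $\kappa$ is finite, $\mu(C\cap\{\tau\le t\})$ is bounded on $E_C$ by a deterministic quantity tending to $0$ with $\delta$. So each coordinate of $Z^C-\bar Z^C$ on $[0,t]$ tends to $0$ uniformly on $E_C$. The same holds for $C'$.

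Divide $R_C\equiv R_{C'}$ by its value at $(0,0)$ and pass to the limit:
$$\frac{e^{\langle\eta,\bar Z^C_t\rangle}}{\mathbb E\,e^{\langle\theta,Z^C-\bar Z^C\rangle}}
=\frac{e^{\langle\eta,\bar Z^{C'}_t\rangle}}{\mathbb E\,e^{\langle\theta,Z^{C'}-\bar Z^{C'}\rangle}},$$
where $\eta=0$ in the first case. We claim that
$$Z^C-\bar Z^C\overset d=Z^{C'}-\bar Z^{C'}\ \text{ on }[0,t],\qquad \bar Z^C_t=\bar Z^{C'}_t.\tag{6}$$
Taking $\eta=0$ gives the first assertion. In the case $\beta>\alpha$, taking $\theta=0$ gives the second.

In the case $\alpha\ge\beta$, positivity of $\mathbb P(E_C)$ for arbitrarily small $\delta$ forces $C$ to contain a $(g,0)$-block with $w=\omega$. Then $C$ equals this block up to a null set, and the same is true of $C'$. By Lemma 5(ii),
$$\bar Z^C_t(Q)=-\operatorname{ess\,inf}\big(Z^C_t(Q)-\bar Z^C_t(Q)\big),$$
and likewise for $C'$. So the second assertion of (6) follows from the first.

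*Step 4: varying $t$.* For every $t>0$ we have found a pair $(C,C')$ satisfying (6). There are countably many pairs, so one pair works for uncountably many $t$. The coordinates of $\bar Z^C$ and $\bar Z^{C'}$ are analytic on $(0,\infty)$, so they coincide. Hence $Z^C\overset d=Z^{C'}$ on some interval $[0,t]$, and Lemma 1 gives $C\sim C'$. ∎

### 4.3 The heavy path

Suppose that $S$ is a single component and that $p$ is not a.e. positive on $S^2$. Then $S$ is a $(g,0)$-block. Let $m_*$ be the larger of $m/2$ and the maximal mass of a $p$-block. Then $m_*<m$.

At each level $c$ there is at most one $(g,c)$-block $A_c$ of mass larger than $m_*$. Every $(g,c)$-block is an increasing union of $(g,c')$-blocks as $c'\downarrow c$, and $g$ is finite. Hence $A_c$ exists exactly for $c$ in an interval $[0,c_*)$ with $0<c_*<\infty$.

Call the cuts $(c,A_c)$ *spine cuts*. Define the *position* of $x$ by
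$$a(x)=\operatorname{Leb}\{c<c_*:x\in A_c\}\in(0,c_*],$$
so that $A_c=\{a>c\}$. A $p$-block meeting $A_c$ has smaller mass, so it lies inside $A_c$. It follows that
$$p(x,y)=0,\qquad g(x,y)=a(x)\wedge a(y)\qquad\text{whenever }a(x)\ne a(y).\tag{7}$$

Thus every $p$-block lies in one level set of $a$. If a non-spine cut $(c,A)$ covers $x$, then $c\ge a(x)$, so by (7) $A$ also lies in one level set.

For each atom $s$ of $a_*\mu$, define the *bush*
$$B_s=(\{a=s\},\mu,p,g-s,\kappa).$$
It is a kernel tree, and its cuts are the non-spine cuts inside $\{a=s\}$, with their levels shifted by $s$. Let $S_*$ be the set of points in no bush. On $S_*$ we have $p(x,x)=0$ and $g(x,x)=a(x)$.

We will use the following fact:
$$\text{each component $F$ of a bush has }\mu(F)\le m/2,\text{ or has } p>0\text{ a.e. on }F^2.\tag{8}$$
Indeed, $\mu(F)\le m_*$. If $\mu(F)>m/2$, then there is a $p$-block of mass $m_*$, and it meets $F$. By nesting, it contains $F$ up to a null set.

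**Lemma 7.** *Suppose that $B\sim B'$ are both of this form. Then they have the same measure $a_*\mu$, their bushes satisfy $B_s\sim B'_s$, and they have the same image of $\mu|_{S_*}$ under $(a,\kappa)$.*

*Proof.* The number $m_*$ is determined by $Y_0$.

*Step 1: truncations.* Let $Z^{\le c}$ denote the coordinates of $\mu_t$ restricted to $\{a\le c\}$, and put $q(c)=\mu(A_c)$. Let $\Theta$ be a finite product of coordinates at positive times. Let $f$ be continuous and vanish on $[0,m_*]$.

Only spine cuts produce jumps larger than $m_*$. Adding the cut $(c,A_c)$ before all the times in $\Theta$ turns $\Theta(Z)$ into $\Theta(Z^{\le c})$. For small $\varepsilon$, the Mecke formula for Poisson processes therefore gives
$$\mathbb E\Big[\Theta(Z)\sum_{s\le\varepsilon}f(M_{s-}-M_s)\Big]
=\int_0^\varepsilon\!\!\int_0^{c_*}\mathbb E\big[f(\mu_s(A_c))\,\Theta(Z^{\le c})\big]\,dc\,ds .$$
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. We see that the law of $Y$ determines
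$$\int_0^{c_*}f(q(c))\,\mathbb E\,\Theta(Z^{\le c})\,dc.\tag{9}$$

With $\Theta=1$, this gives the image of Lebesgue measure under the nonincreasing right-continuous function $q>m_*$. So $c_*$, $q$ and $a_*\mu$ are common to both trees.

For general $\Theta$, the expectation $\mathbb E\,\Theta(Z^{\le c})$ is a Lipschitz function of $q(c)$. The difference between its values for the two trees is thus $\psi(q(c))$ for a Lipschitz function $\psi$. Taking $f(y)=(y-m_*)^+\psi(y)$ in (9) shows that this difference vanishes for a.e. $c$. By right-continuity it vanishes for all $c<c_*$. It also vanishes at $c=c_*$, because $Z^{\le c_*}=Z$.

*Step 2: removing the spine cuts.* Let $\mu_t^\circ$ be the process obtained by ignoring spine cuts. For $\lambda=(t,Q)$ with $t>0$, let $\Gamma_\lambda(I)$ be the $Q$-coordinate of $\mu_t^\circ$ restricted to $\{a\in I\}$. By (7), $\Gamma_\lambda$ is a finite random measure on $(0,c_*]$. The restrictions of the family $(\Gamma_\lambda)$ to $(0,c]$ and to $(c,c_*]$ are independent.

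Let $\zeta(s)$ be the first time of a spine cut of level less than $s$. It is independent of the $\Gamma_\lambda$, and
$$Z^{\le c}_t(Q)=\int_{(0,c]}1_{\{\zeta(s)>t\}}\,\Gamma_{(t,Q)}(ds).$$
For $\lambda_i=(t_i,Q_i)$, put $\Lambda=\mathbb E[\Gamma_{\lambda_1}\otimes\dots\otimes\Gamma_{\lambda_n}]$. Then
$$\mathbb E\prod_{i=1}^nZ^{\le c}_{t_i}(Q_i)
=\int_{(0,c]^n}\exp\Big(-\int_0^{c_*}\max\{t_i:s_i>y\}\,dy\Big)\Lambda(ds).\tag{10}$$

We show by induction on $n$ that $\Lambda=\Lambda'$ for all choices of the $\lambda_i$. A point outside the diagonal $\{s_1=\dots=s_n\}$ lies in a set $(0,c]^I\times(c,c_*]^{I^c}$, with $c$ rational and $I$ nonempty and proper. On this set, $\Lambda$ factorises into moment measures of lower order. By induction, $\Lambda-\Lambda'$ is carried by the diagonal.

View $\Lambda-\Lambda'$ as a signed measure $\chi$ on $(0,c_*]$. Step 1 and (10) give
$$\int_{(0,c]}e^{-s\max_it_i}\,\chi(ds)=0\quad\text{for all }c.$$
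Hence $\chi=0$.

The values $\Lambda(\{s\}^n)$ are the mixed moments of $Z^{B_s}$, so $B_s\sim B'_s$. Finally, take for $Q$ the $1\times1$ zero matrix. The diffuse part of $\mathbb E\,\Gamma_{(t,Q)}$ is $a_*(e^{-t\kappa}\mu|_{S_*})$. Uniqueness of Laplace transforms gives the last assertion. ∎

### 4.4 Proof of Theorem 4

For $n=1$, formula (1) gives
$$\mathbb E\int\varphi(P_{11})\,d\mu_t=\int\varphi(P_{11})e^{-tG_{11}}\,d\sigma_1,$$
which determines $\sigma_1$.

Let $n\ge2$. Assume the result for all smaller $n$ and, if $K\ge1$, for $(n,K-1)$. Let $\Delta(B,B')$ be the total variation norm of $\sigma_n(B)-\sigma_n(B')$. We make three observations about a pair $B\sim B'$.

1. If $p>0$ a.e., then the same holds for $B'$, since this is visible in $Y_0$. Replacing $p$ by $p-1$ preserves equivalence and lowers $K$. So $\Delta(B,B')=0$.

2. With the matching of Lemma 6, $\Delta(B,B')\le\sum_C\Delta(C,C')$. Indeed, the contribution of samples not contained in one component is determined by $\sigma_1(S_0)$ and the $\sigma_j(C)$ with $j<n$. These agree by induction.

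3. In the setting of Lemma 7, $\Delta(B,B')\le\sum_s\Delta(B_s,B_s')$. Indeed, a sampled point of $S_*$ almost surely shares its position with no other sampled point. By (7), the contribution of samples not contained in one bush is determined by the positions of the bushes, the $\sigma_j(B_s)$ with $j<n$, and the image of $\mu|_{S_*}$ under $(a,\kappa)$. These agree by Lemma 7 and induction.

Apply observation 2 to $B$, then observation 1 or 3 to each component, and then observation 2 to each bush. By (8) and observation 1,
$$\Delta(B,B')\le\sum_i\Delta(F_i,F_i'),$$
where $F_i\sim F_i'$ have masses $m_i\le m/2$ with $\sum_im_i\le m$.

Let $\gamma\le2$ be the supremum of $\Delta(B,B')/m^n$ over equivalent pairs with $m>0$ and $p$ valued in $\{0,\dots,K\}$. Then
$$\Delta(B,B')\le\gamma\sum_im_i^n\le\gamma\,2^{1-n}m^n.$$
So $\gamma\le2^{1-n}\gamma$, and therefore $\gamma=0$. ∎

## 5. Proofs of Theorems A and B

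**Theorem A.** Lemma 2 and Proposition 3 give (a)⇒(b). The implications (b)⇒(c)⇒(d) are standard.

Assume (d). The deterministic trees $Y^N_0$ converge in $\mathbb H$, so the $P$-marginals converge. By (1), for $0<t\in D$,
$$(1-e^{-1})\limsup_N\sigma_1(\mathbf x_N)\{G_{11}>1/t\}\le\lim_N\mathbb E[M^N_0-M^N_t].$$
The right side tends to $0$ as $t\downarrow0$ in $D$. Since $G_{ij}\le G_{ii}$, each sequence $(\sigma_n(\mathbf x_N))_N$ is tight.

By Lemma 2, every subsequence has a further subsequence converging in $\mathbb K$. By Proposition 3, the processes of any two such limits have the same finite-dimensional distributions on $D$. By Lemma 1 and Theorem 4, the two limits are equal. This proves (a).

Uniqueness of $B$ is Theorem 4, and the last assertion is the density statement in Lemma 2. ∎

**Theorem B.** Apply Theorem A to the kernel trees obtained by setting $p=0$. For these, $Y_t$ is a single point of mass $M_t$. This gives the first assertion.

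For length measures, $G$ is the matrix of Gromov products of the original tree. Convergence of its laws to those of $(T,\mu)$ is Gromov-weak convergence. Hence 1⇔2.

Since $L_i-L_{i-1}=G_{ii}-\max_{j<i}G_{ij}$, with $L_0=0$, we have 1⇒3. Conversely, (1) reads
$$\mathbb E\prod_iM_{t_i}=\mathbb E\exp\Big(-\sum_it_i(L_i-L_{i-1})\Big),\qquad t_1\ge\dots\ge t_n.$$
So 3 gives finite-dimensional convergence of $M^N$ to $M$, and (d)⇒(c) gives 2. ∎

## 6. Proof of Theorem C(ii)

By Theorem A, $Y^N\to Y^{\mathbf x}$ in law if and only if $\sigma_n(\mathbf x_N)\to\sigma_n(\mathbf x)$ for all $n$.

**Sufficiency of $(*)$.** We may assume $m>0$. Realise infinite i.i.d. samples so that $(P^N_{ij},G^N_{ij})\to(P_{ij},G_{ij})$ a.s. for all $i,j$. Let $U_i(s)$ be the point of $[\rho,U_i]$ at height $s$. For $0\le c<G_{ii}$, define the quantile
$$h_i(c)=\inf\{s:\nu([\rho,U_i(s)])>c\},$$
and define $h_i^N$ in the same way. We claim that, almost surely, $h_i^N(c)\to h_i(c)$ for a.e. $c$.

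Exclude the countably many values $c=G_{ij}$, and put
$$h^-=\sup\{P_{ij}:G_{ij}<c\},\qquad h^+=\inf\{P_{ij}:G_{ij}>c\}.$$
Both $h_i(c)$ and every limit point of $h^N_i(c)$ lie in $[h^-,h^+]$.

Suppose that $h^-<h^+$. For $s\in(h^-,h^+)$, and also for $s=h_i(c)$, we have $P_{ij}\ge s$ if and only if $G_{ij}>c$. By the Glivenko–Cantelli theorem, $\mu(T_{U_i(s)})$ is the same for all these $s$. So $U_i(h_i(c))$ lies on a nondegenerate arc where $w\mapsto\mu(T_w)$ is constant.

This function is monotone on $[\rho,U_i]$, so the union of such arcs is a countable union of closed arcs. By $(*)$ it is $\nu$-null. The map $c\mapsto U_i(h_i(c))$ sends Lebesgue measure to $\nu|_{[\rho,U_i]}$. Hence $h^-=h^+$ for a.e. $c$, which proves the claim.

The restriction of $\nu$ to the span of $U_1,\dots,U_n$ is the image of Lebesgue measure on
$$\{(i,c):i\le n,\ \max_{j<i}G_{ij}<c<G_{ii}\}$$
under $(i,c)\mapsto U_i(h_i(c))$. Moreover,
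$$r(U_i(s),U_j(s'))=s+s'-2\min(s,s',P_{ij}).$$
By dominated convergence, all polynomials of $\xi(U^N_1,\dots,U^N_n)$ converge a.s. to those of $\xi(U_1,\dots,U_n)$. This is pointed Gromov-weak convergence [LVW, Proposition 2.6], so $\mathbf x_N\to\mathbf x$ in the LWV topology.

**Necessity of $(*)$.** Suppose that $(*)$ fails on $[w,w']$. Since $\nu$ is carried by the skeleton, $\mu(T_{w'})>0$, and hence $0<\nu([w,w'])<\infty$. Move all the $\nu$-mass of this arc to one interior point $y$, obtaining a bi-measure tree $\mathbf x^y$.

For $\mu$-a.e. $u$, the path $[\rho,u]$ either contains the arc or misses it. So $\sigma_n(\mathbf x^y)=\sigma_n(\mathbf x)$ for all $n$. On the other hand, the invariant
$$\int\exp\Big(-\int_{[\rho,u]}e^{-r(\rho,v)}\,\nu(dv)\Big)\mu(du),$$
evaluated at $\mathbf x^y$, is strictly increasing in the height of $y$. Thus $\mathbf x^y\ne\mathbf x$ for some $y$, and the constant sequence $\mathbf x^y$ violates the implication. ∎

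## 7. Random initial trees

The map $B\mapsto\operatorname{Law}(Y^B)$ is a homeomorphism onto a closed set. Therefore random trees converge in law in $\mathbb K$ if and only if the conditional laws of their pruning processes converge in distribution. Averaging gives convergence of the unconditional laws. In the same way, Theorem C(i) gives the random-initial-condition form of [LVW, Theorem 3.6].

The converse cannot hold for unconditional laws (compare the related observation in [Lin]). Take the nine rooted unlabelled trees with four edges. Give each vertex mass $1$ and each edge cutting rate $1$, and set $p=0$ and $\kappa=0$. These are nine distinct points of $\mathbb K$.

When $M=k+1$, the next jump occurs at rate $k$. So the law of $M$ depends linearly on the law of its sequence of jump sizes, which is one of the eight compositions of $4$. The nine laws are therefore linearly dependent, and two different mixtures of these trees have the same unconditional pruning process.
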